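# EFFROS'S CONJECTURE FOR FINITELY GENERATED RESIDUALLY NILPOTENT GROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Finite subgroups of a discrete group are a basic source of projections in its C\*-algebra. The extreme case is a countable locally finite group, whose C\*-algebra is *AF*, that is, an inductive limit of finite-dimensional algebras. Effros conjectured that no other countable group has an AF reduced C\*-algebra (see the introduction to [14]). Moutzouris (Conjecture 1.1 of [14]) formulated a stronger version: if $G$ is amenable and $C^*(G)$ has real rank zero, then $G$ is locally finite. Here $C^*(G)$ is the full group C\*-algebra, and a unital C\*-algebra has *real rank zero* if each self-adjoint element is a limit of self-adjoint elements with finite spectrum [6]. This version is stronger because AF algebras have real rank zero, and a group with AF reduced C\*-algebra is amenable [13]. We prove both statements for finitely generated, virtually residually nilpotent groups.

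**Theorem 1.1.** *Let $G$ be a finitely generated amenable group such that $C^*(G)$ has real rank zero. Then, for every prime $p$, every finite index subgroup of $G$ has finite pro-$p$ completion. In particular, if $G$ is virtually residually nilpotent, then $G$ is finite.*

The main new case is that of torsion groups. The theorem applies to every infinite, finitely generated, amenable, residually finite $p$-group. So the C\*-algebras of Grigorchuk's groups [8] are not AF and do not have real rank zero. The same holds for the Gupta–Sidki groups [9], which are amenable by [2]. We do not decide the conjectures for all groups: the method gives no information when all the pro-$p$ completions above are finite, as happens for simple groups.

We deduce Theorem 1.1 from a divisibility property of projections. If $Q$ is a finite quotient of $G$, then $M_n(C^*(G))$ acts on the finite-dimensional space $\ell^2(Q)^n$.

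**Theorem 1.2.** *Let $G$ be a finitely generated amenable group and let $p$ be a prime. Suppose that some finite index subgroup of $G$ has infinite pro-$p$ completion. Then for each $k\geq 1$ there is a finite quotient $Q$ of $G$ such that, for all $n$, every projection in $M_n(C^*(G))$ acts on $\ell^2(Q)^n$ with rank divisible by $p^k$.*

The proof follows the rank of a projection up a tower of finite quotients whose successive kernels are $p$-groups. Irreducible representations of a finite $p$-group have $p$-power dimension. This makes the rank constant modulo $p^k$ from some level onwards, and that level does not depend on the projection. Far up the tower, the rank is the index of an elliptic operator on a closed manifold, and each further step multiplies it by the degree of a covering. So the constant is zero. The manifold is supplied by the following result. It combines the theorem of Higson and Kasparov [10] on the Baum–Connes assembly map with the description of the domain of that map by Baum, Higson and Schick [4].

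**Theorem 1.3.** *Let $G$ be a countable amenable group. Then every element of $K_0(C^*(G))$ is the equivariant index of a Dirac operator, twisted by an equivariant Hermitian vector bundle, on a $G$-spin$^c$ manifold $M$ without boundary on which $G$ acts properly and cocompactly. The components of $M$ are even-dimensional, but need not all have the same dimension.*

In Section 3, we replace index theory by an elementary argument for groups that are limits of large groups in a suitable sense (Theorem 3.1). This argument does not need amenability. For the first Grigorchuk group $\mathcal G$, with its standard generators $a,b,c,d$, it gives an explicit obstruction.

**Theorem 1.4.** *For every projection $q\in M_n(C^*(\mathcal G))$, the sum of the ranks of $\chi(q)$, over the eight one-dimensional characters $\chi$ of $\mathcal G$, is even. The self-adjoint contraction*
$$h=\tfrac18(1+a)(1+b+c+d)(1+a)-1$$
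*is at distance exactly $1$ from the set of self-adjoint elements of $C^*(\mathcal G)$ with finite spectrum.*

It also applies to the non-amenable torsion groups of Schlage-Puchta [18] and Osin [16], through the following result. (The $p$-gradient condition is recalled in Section 3.)

**Theorem 1.5.** *If $G$ is a finitely generated group with positive $p$-gradient for some prime $p$, then $C^*(G)$ does not have real rank zero.*

The real rank zero conjecture was proved for nilpotent groups by Kaniuth [11], and for finitely generated elementary amenable groups by Scarparo (Theorem 2.3 of [17]). Moutzouris (Theorem 1.2 of [14]) showed that if $G$ is amenable and $C^*(G)$ has real rank zero, then every elementary amenable normal subgroup of finite Hirsch length is locally finite. He also used the Baum–Connes conjecture to treat virtually torsion-free amenable groups. Our use of Theorem 1.3 is related to that argument, and the circle of induced representations in Claim 2 below underlies the work in [17] and [14]. However, all these earlier results need an element of infinite order to exclude real rank zero. As far as we know, Theorem 1.1 gives the first amenable torsion groups for which it can be excluded. By contrast, the quotient of $C^*(\mathcal G)$ generated by the Koopman representation on the boundary of the binary tree was recently shown to be AF [19].

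## 2. Proofs of the main theorems

We first deduce Theorem 1.1 from Theorem 1.2. Suppose that $C^*(G)$ has real rank zero and that some finite index subgroup of $G$ has infinite pro-$p$ completion. Let $Q$ be given by Theorem 1.2 with $k=1$. The element
$$e_Q=\frac1{|Q|}\sum_{g\in Q}g$$
acts on $\ell^2(Q)$ as a projection of rank one. Lift it to a self-adjoint element of $C^*(G)$, and choose a self-adjoint $y$ with finite spectrum at distance less than $1/2$ from this lift. On $\ell^2(Q)$, the operator $y$ has exactly one eigenvalue greater than $1/2$, counted with multiplicity. So the spectral projection of $y$ for $(1/2,\infty)$, which lies in $C^*(G)$, acts with rank one. This contradicts Theorem 1.2.

For the last assertion of Theorem 1.1, we must check that an infinite, finitely generated, residually nilpotent group $H$ has infinite pro-$p$ completion for some $p$. This is clear if its abelianisation $H^{\rm ab}$ is infinite. Otherwise, each factor $\gamma_c(H)/\gamma_{c+1}(H)$ of the lower central series is finite, being a quotient of a tensor power of $H^{\rm ab}$. Hence the groups $H/\gamma_c(H)$ are finite, and their orders involve only primes dividing $|H^{\rm ab}|$. These orders are unbounded, and each $H/\gamma_c(H)$ is the direct product of its Sylow subgroups. So, for some $p$, the group $H$ has arbitrarily large finite $p$-quotients. Theorem 1.1 follows.

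We turn to Theorem 1.2. The notation below, and Claims 1 and 2, apply to any finitely generated group $G$.

A finite-dimensional unitary representation $\pi$ of $G$ extends to $C^*(G)$, and so induces a homomorphism $K_0(C^*(G))\to\mathbb Z$. Write $r_x(\pi)$ for the image of $x$. If $x$ is the class of an idempotent matrix $q$, this is the rank of $\pi(q)$. The function $r_x$ is additive under direct sums. It is also constant along any continuous path of representations $\pi_t$. Indeed, $\mathbb C[G]$ is dense in $C^*(G)$, so $\pi_t(q)$ is a continuous path of idempotent matrices. For a finite index subgroup $U$, we write $r_x(G/U)$ for the value of $r_x$ on the permutation representation $\ell^2(G/U)$.

If $V$ is a finite index normal subgroup of $U$, then $\ell^2(G/V)$ is induced from the regular representation of $U/V$. Therefore
$$r_x(G/V)=\sum_\sigma(\dim\sigma)\,r_x({\rm Ind}_U^G\sigma),\tag{1}$$
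where $\sigma$ runs over the irreducible representations of $U/V$, up to equivalence.

Fix a prime $p$. The *derived $p$-series* of a finitely generated group $N$ is
$$N_0=N,\qquad N_{i+1}=[N_i,N_i]N_i^p.$$
Its terms are characteristic subgroups of $p$-power index, and every normal subgroup of $p$-power index contains one of them. A surjective homomorphism carries each term onto the corresponding term of the target.

Let $N$ be a finite index normal subgroup of $G$, so that every $N_i$ is normal in $G$. Let $k\geq1$ and $x\in K_0(C^*(G))$.

*Claim 1.* Let $j\geq k-1$, and suppose that the image of $N_j$ in $(N_{k-1})^{\rm ab}$ is finite of order prime to $p$. Then, for all $i\geq j$,
$$r_x(G/N_i)\equiv r_x(G/N_j)\pmod{p^k}.$$

Apply (1) with $U=N$ and $V=N_i$. The terms for which $\sigma$ is trivial on $N_j$ add up to $r_x(G/N_j)$. It suffices to show that every other $\sigma$ has dimension divisible by $p^k$.

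Since $N/N_i$ is a finite $p$-group, $\dim\sigma=p^s$ for some $s$, and $\sigma$ is induced from a one-dimensional character of a subgroup $L$ with $N_i\leq L\leq N$ and $[N:L]=p^s$. There is a chain of $s$ steps from $N$ down to $L$, in which each subgroup is normal of index $p$ in the previous one. Hence $N_s\leq L$.

Suppose that $s\leq k-1$. Then $N_{k-1}$ lies in $L$ and is normal in $N$, so it acts by diagonal matrices in the induced representation. Thus $\sigma(N_{k-1})$ is an abelian $p$-group. The hypothesis on $j$ now implies that $\sigma(N_j)$ is trivial, as required.

*Claim 2.* If $N_s$ has infinite abelianisation, then $p^k$ divides $r_x(G/N_i)$ for all $i\geq s+k$.

Put $U=N_s$, and choose a surjection $\phi\colon U\to\mathbb Z$. For real $t$, define a character of $U$ by
$$\chi_t(u)=\exp\bigl(2\pi\sqrt{-1}\,t\,\phi(u)\bigr).$$
We have $\phi(N_i)=p^{i-s}\mathbb Z\subset p^k\mathbb Z$. So the characters $\chi_{l/p^k}$, with $l\in\mathbb Z$, form a cyclic group $C$ of order $p^k$ consisting of characters of $U/N_i$. This group permutes the irreducible representations $\sigma$ of $U/N_i$ by tensor product.

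The representations ${\rm Ind}_U^G(\sigma\otimes\chi_t)$ form a continuous path. Hence, in (1) with $V=N_i$, all terms in a single $C$-orbit are equal. Let $m$ be the order of the stabiliser of $\sigma$, and let $\chi$ generate this stabiliser. Taking determinants in $\sigma\otimes\chi\cong\sigma$ gives $\chi^{\dim\sigma}=1$, so $m$ divides $\dim\sigma$. The orbit of $\sigma$ contributes
$$\frac{p^k}{m}\,(\dim\sigma)\,r_x({\rm Ind}_U^G\sigma)$$
to (1), which is a multiple of $p^k$. Summing over the orbits gives the claim.

Amenability is used only in the next step.

*Claim 3.* If $G$ is amenable, there is an integer $i_0$, depending on $x$, such that for all $i\geq i_0$,
$$r_x(G/N_i)=[N_{i_0}:N_i]\;r_x(G/N_{i_0}).$$

Replace $G$ by its amenable quotient $G/\bigcap_iN_i$, and $x$ by its image. This changes none of the numbers in the claim, so we may assume that $\bigcap_iN_i$ is trivial.

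By Theorem 1.3, $x$ is the equivariant index of a Dirac operator $D$, acting on sections of a graded Hermitian $G$-bundle $S$ over a proper cocompact $G$-manifold $M$. We recall what this means (see Section 3 of [3]). The space $C_c^\infty(M;S)$ is a right $\mathbb C[G]$-module via $f\cdot g=g^{-1}f$, and has the $\mathbb C[G]$-valued inner product
$$\langle f,f'\rangle=\sum_{g\in G}\langle f,gf'\rangle_{L^2(M)}\;g.$$
Its completion is a Hilbert $C^*(G)$-module $\mathcal E$, and $x$ is the index of $D$ on $\mathcal E$. Consequently, $r_x(G/V)$ is the graded Fredholm index of $D\otimes1$ on the Hilbert space $\mathcal E\otimes_{C^*(G)}\ell^2(G/V)$.

Choose a compact set $K\subset M$ with $GK=M$. By properness, only finitely many $g\in G$ satisfy $gK\cap K\neq\emptyset$. Choose $i_0$ so that $N_{i_0}$ contains none of these, apart from the identity. Every element with a fixed point in $M$ is conjugate to one of them, so the normal subgroup $N_{i_0}$ acts freely on $M$.

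Let $V=N_i$ with $i\geq i_0$. Then $M/V$ is a closed manifold, and $D$ descends to a Dirac operator $D_V$ on it. Identify sections over $M/V$ with $V$-invariant sections over $M$, and set
$$T(f\otimes\delta_{gV})=\sum_{v\in V}vg^{-1}f.$$
This is well defined on $C_c^\infty(M;S)\otimes_{\mathbb C[G]}\ell^2(G/V)$. Every element of that space has the form $f\otimes\delta_V$, and
$$\langle f\otimes\delta_V,f'\otimes\delta_V\rangle=\sum_{v\in V}\langle f,vf'\rangle_{L^2(M)}=\bigl\langle T(f\otimes\delta_V),T(f'\otimes\delta_V)\bigr\rangle_{L^2(M/V)}.$$
A partition of unity shows that every smooth section over $M/V$ is in the image of $T$. So $T$ extends to a graded unitary isomorphism from $\mathcal E\otimes_{C^*(G)}\ell^2(G/V)$ to $L^2(M/V;S/V)$. It carries $D\otimes1$ to $D_V$ on smooth sections, which form a core for $D_V$. Therefore
$$r_x(G/V)={\rm index}(D_V).$$

By the Atiyah–Singer theorem [1], this index is the integral of a locally defined form, so it is multiplicative under finite coverings. The covering $M/N_i\to M/N_{i_0}$ has degree $[N_{i_0}:N_i]$, and the claim follows.

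We can now finish the proof of Theorem 1.2. Let $H$ be a finite index subgroup of $G$ with infinite pro-$p$ completion, and let $N$ be the intersection of its conjugates. The closure of $N$ in that completion has finite index, so $N$ also has infinite pro-$p$ completion. Hence $[N:N_i]\to\infty$.

If $N_{k-1}$ has infinite abelianisation, then $Q=G/N_{2k-1}$ has the required property, by Claim 2. Suppose instead that this abelianisation is finite. For large $j$, the subgroup $N_j$ maps trivially to its maximal $p$-quotient, so the hypothesis of Claim 1 holds. Fix such a $j$, which does not depend on $x$, and put $Q=G/N_j$. Given $x$, take $i_0$ as in Claim 3, and choose $i\geq\max(i_0,j)$ so that $p^k$ divides $[N_{i_0}:N_i]$. Claims 1 and 3 give
$$r_x(G/N_j)\equiv r_x(G/N_i)=[N_{i_0}:N_i]\;r_x(G/N_{i_0})\equiv0\pmod{p^k}.$$
Taking $x$ to be the class of a projection completes the proof. $\square$

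If $x$ is the class of an idempotent $e=\sum_g c_g\,g$ in $\mathbb C[G]$, then Claim 3 needs neither amenability nor index theory. The rank of $e$ on $\ell^2(G/N_i)$ equals its trace, which is
$$[G:N_i]\sum_{g\in N_i}c_g.$$
Since $e$ has finite support, the sum is eventually independent of $i$. The rest of the proof is unchanged, and shows that $e$ cannot map to $e_Q$. The same holds over any field of characteristic zero, because the coefficients of an idempotent generate a subfield that embeds in $\mathbb C$. In an exchange ring, idempotents lift modulo every ideal [15]. We obtain an algebraic counterpart of Theorem 1.1.

**Theorem 2.1.** *Let $G$ be a finitely generated group, and suppose that some finite index subgroup has infinite pro-$p$ completion. Then $G$ has a finite quotient $Q$ such that, for every field $\mathbb F$ of characteristic zero, $e_Q\in\mathbb F[Q]$ is not the image of an idempotent of $\mathbb F[G]$. In particular, $\mathbb F[G]$ is not an exchange ring.*

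## 3. Applications to torsion groups

Many finitely generated torsion groups are obtained by imposing an infinite sequence of relations, in such a way that the group at each finite stage is large. We say that a group is *$p$-large* if it has a normal subgroup of $p$-power index that maps onto a non-abelian free group. Claim 2 cannot be applied to a torsion group, but it can be applied to a $p$-large group approximating it. Claim 1 then carries the divisibility down to a finite quotient that the two groups have in common. A hypothesis weaker than $p$-largeness suffices.

Throughout this section, subscripts on $F$, $G$ and $\Gamma$ refer to the derived $p$-series.

**Theorem 3.1.** *Let $F$ be a finitely generated group, let $R^{(1)}\leq R^{(2)}\leq\cdots$ be normal subgroups with union $R$, and let $G=F/R$. Suppose that each $F/R^{(n)}$ has a normal subgroup of $p$-power index with infinite abelianisation. Then the conclusion of Theorem 1.2 holds for $G$, and $C^*(G)$ does not have real rank zero. For a given $k$, one may take $Q=G/G_j$ whenever $j\geq k-1$ and the image of $G_j$ in $(G_{k-1})^{\rm ab}$ is finite of order prime to $p$.*

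*Proof.* If $G_{k-1}$ has infinite abelianisation, Claim 2 provides a suitable $Q$. Otherwise, an integer $j$ as in the statement exists. So it is enough to prove the last assertion. The failure of real rank zero then follows as at the start of Section 2.

Fix $j$, and let $x\in K_0(C^*(G))$. By the universal property of full group C\*-algebras, $C^*(G)$ is the inductive limit of the algebras $C^*(F/R^{(n)})$. Since $K_0$ commutes with inductive limits, for all large $n$ the class $x$ is the image of a class $y\in K_0(C^*(F/R^{(n)}))$.

Put $E=F_{k-1}R$. The group $F/F_j$ is finite, and $E/[E,E]$ is finitely generated abelian. Ascending chains of subgroups stabilise in both. So we may also choose $n$ large enough that
$$F_jR^{(n)}=F_jR\qquad\text{and}\qquad[E,E]R^{(n)}=[E,E]R.$$
Let $\Gamma=F/R^{(n)}$. The first equality shows that $\Gamma/\Gamma_j\to G/G_j$ is an isomorphism and that $\Gamma_{k-1}=E/R^{(n)}$. The second shows that $(\Gamma_{k-1})^{\rm ab}\to(G_{k-1})^{\rm ab}$ is an isomorphism. As $\Gamma_j$ maps onto $G_j$, the hypothesis of Claim 1 holds for $\Gamma$, with $N=\Gamma$. Hence, for all $i\geq j$,
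$$r_x(G/G_j)=r_y(\Gamma/\Gamma_j)\equiv r_y(\Gamma/\Gamma_i)\pmod{p^k}.$$

By assumption, $\Gamma$ has a normal subgroup of $p$-power index with infinite abelianisation. This contains some $\Gamma_s$ with finite index, so $\Gamma_s$ has infinite abelianisation too. By Claim 2, $r_y(\Gamma/\Gamma_i)$ is divisible by $p^k$ for $i\geq s+k$. Therefore so is $r_x(G/G_j)$. $\square$

We recall the definition of the first Grigorchuk group [8]. Let $F$ be the free product of the group $\{1,a\}$ of order two and the Klein four-group $\{1,b,c,d\}$. Define $\psi\colon F\to(F\times F)\rtimes\mathbb Z/2$ by sending $a$ to the element that swaps the factors, and setting
$$\psi(b)=(a,c),\qquad\psi(c)=(a,d),\qquad\psi(d)=(1,b).$$
Iteration gives homomorphisms $\psi^{(n)}\colon F\to F^{2^n}\rtimes W_n$, where $W_n$ is the automorphism group of the rooted binary tree of depth $n$. These define an action of $F$ on the infinite binary tree. If $R$ is its kernel, then $\mathcal G=F/R$. This is an infinite $2$-group with abelianisation $(\mathbb Z/2)^3$.

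**Theorem 1.4.** *For every projection $q\in M_n(C^*(\mathcal G))$, the sum of the ranks of $\chi(q)$, over the eight one-dimensional characters $\chi$ of $\mathcal G$, is even. The self-adjoint contraction*
$$h=\tfrac18(1+a)(1+b+c+d)(1+a)-1$$
*is at distance exactly $1$ from the set of self-adjoint elements of $C^*(\mathcal G)$ with finite spectrum.*

*Proof.* We use the standard sequence of covers of $\mathcal G$ (see [5]), and verify the hypotheses of Theorem 3.1 for it. Let $R^{(m)}=\ker\psi^{(m)}$. These subgroups increase with $m$ and lie in $R$.

Let $w\in R$ be a reduced word of length $l$ in $a,b,c,d$. If $l\leq1$, then $w=1$, because the four generators act non-trivially. If $l\geq2$, then $\psi(w)=(w',w'')$ with $w',w''\in R$. At most $(l+1)/2$ letters of $w$ differ from $a$, so $w'$ and $w''$ have length less than $l$. By induction on $l$, the word $w$ lies in some $R^{(m)}$. Thus $R=\bigcup_mR^{(m)}$.

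Let $U$ be the kernel of the composition
$$F\longrightarrow F^{2^m}\rtimes W_m\longrightarrow(F^{\rm ab})^{2^m}\rtimes W_m.$$
The target is a finite $2$-group, so $U/R^{(m)}$ is normal of $2$-power index in $F/R^{(m)}$. The first coordinates of $\psi(b)$, $\psi(aba)$, $\psi(aca)$ and $\psi(ada)$ are $a$, $c$, $d$ and $b$. By induction on $m$, the first coordinate of $\psi^{(m)}$ maps the stabiliser of the first vertex at level $m$ onto $F$. This homomorphism kills $R^{(m)}$, and takes $U$ onto a finite index subgroup of $[F,F]$. Since $[F,F]$ is free of rank three, $F/R^{(m)}$ is $2$-large.

Apply Theorem 3.1 with $p=2$ and $k=j=1$. This is allowed because $\mathcal G^{\rm ab}$ is elementary abelian, and it gives $Q=\mathcal G^{\rm ab}$. The representation $\ell^2(Q)$ is the direct sum of the eight characters, so the first assertion follows.

For the second, write $h=2efe-1$, where $e=(1+a)/2$ and $f=(1+b+c+d)/4$ are projections. Then $\|h\|\leq1$, so $h$ is within distance $1$ of the zero element. Also, $\chi(h)=1$ for the trivial character, and $\chi(h)=-1$ for the other seven. Suppose that $y$ is self-adjoint with finite spectrum and $\|y-h\|<1$. Then $\chi(y)>0$ exactly when $\chi$ is trivial. So the spectral projection of $y$ for $(0,\infty)$ has rank sum $1$, contrary to the first assertion. $\square$

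The parity condition can be compared with a known computation. The eight characters take the values $4,2,0,-2$ on $a+b+c+d$, with multiplicities $1,1,3,3$. A gap in the spectrum of this element within $(2,4)$ or $(-2,0)$ would give a spectral projection with rank sum $1$ or $5$. So the spectrum contains $[-2,0]\cup[2,4]$. By a theorem of Dudko and Grigorchuk [7], it is exactly this set.

Finally, a finitely generated group $G$ has *positive $p$-gradient* if
$$\inf_i\frac{\dim_{\mathbb F_p}(G_i/G_{i+1})}{[G:G_i]}>0.$$

**Theorem 1.5.** *If $G$ is a finitely generated group with positive $p$-gradient for some prime $p$, then $C^*(G)$ does not have real rank zero.*

*Proof.* We use the following theorem of Lackenby (Theorem 1.15 of [12]). A finitely presented group $\Gamma$ is $p$-large if it has a sequence of subgroups $\Gamma=L^{(0)}\geq L^{(1)}\geq\cdots$, each normal in the previous one with elementary abelian $p$-group quotient, such that
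$$\inf_i\frac{\dim_{\mathbb F_p}(L^{(i)}/L^{(i+1)})}{[\Gamma:L^{(i)}]}>0.$$

Write $G=F/R$ with $F$ free of finite rank. Enumerate $R$, and let $R^{(n)}$ be the normal closure of its first $n$ elements. In the finitely presented group $F/R^{(n)}$, the inverse images of the subgroups $G_i$ form a sequence of the above kind. So every $F/R^{(n)}$ is $p$-large, and Theorem 3.1 applies. $\square$
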